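# Likelihood ratios and power envelopes in spiked models of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnstone and Onatski found the limit of the log likelihood ratio for one subcritical spike in six classical multivariate models. We prove an expansion in all six models for every number $r$ of spikes, with a uniform error $O_P(r^3/p)$ in dimension $p$. We give a necessary and sufficient condition for contiguity with no restriction on the rank. We also determine the asymptotic power envelope uniformly over all nonnegative spike vectors. One ingredient is the power monotonicity conjectured by Perlman and Olkin, which we prove.

## 1. Setting and results

### 1.1 The models

Let $p\to\infty$ with $p/n_1\to\gamma_1\in(0,\infty)$ and $p/n_2\to\gamma_2\in(0,1)$. Put $n=n_1+n_2$. The spike vector is $\theta\in[0,\infty)^r$, where $r\le p$, and also $r\le n_1$ in REG$_0$, REG and CCA. Both $r$ and $\theta$ may depend on $p$. Write $\Theta=\operatorname{diag}\theta$, and pad vectors and matrices with zeros as needed.

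Let $Z,Y,G$ be independent standard Gaussian matrices of sizes $n_1\times p$, $n_2\times p$ and $n\times r$. Put $T=G^\top G/n$, $H=X^\top X$ and $E=Y^\top Y$, with $X$ as below. We observe $\Lambda=(\lambda_1\ge\dots\ge\lambda_p)$.

| Case | $X$ | $\Lambda$ is the spectrum of |
|---|---|---|
| SMD ($n_1=p$) | not used | $\Theta+(Z+Z^\top)/\sqrt{2p}$ |
| PCA | $Z(I+\Theta)^{1/2}$ | $H/n_1$ |
| REG$_0$ | $Z+\sqrt{n_1}\,\Theta^{1/2}$ | $H/n_1$ |
| SigD | $Z(I+\Theta)^{1/2}$ | $(H+E)^{-1}H$ |
| REG | $Z+\sqrt{n_1}\,\Theta^{1/2}$ | $(H+E)^{-1}H$ |
| CCA | $Z+\sqrt{n_1}\,T^{1/2}\Theta^{1/2}$ | $(H+E)^{-1}H$ |

These are the models of [JO], up to the scaling of $\Lambda$. The last row is the usual representation of squared sample canonical correlations with population values $\rho_i^2=n_1\theta_i/(n+n_1\theta_i)$; see [JO, Supplement §3.2].

Let $P_\theta$ be the law of $\Lambda$, and let $L(\theta)=dP_\theta/dP_0$. Fix $\alpha\in(0,1)$ and put $z_\alpha=\Phi^{-1}(1-\alpha)$. Let $\mathrm{PE}(\theta)$ be the power of the best level-$\alpha$ test of $P_0$ against $P_\theta$.

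Define a probability measure $\mu$, its mean $m$, a polynomial $V$, and numbers $a_i$ as follows. The measure $\mu$ uses the ratios $p/n_1$ and $p/n_2$, and includes its atom at zero if $p>n_1$.

| Cases | $\mu$ | $m$ | $V(a)$ | $a_i$ |
|---|---|---|---|---|
| SMD | semicircle | $0$ | $1$ | $\theta_i$ |
| PCA, REG$_0$ | Marchenko–Pastur | $1$ | $pa/n_1$ | $1+\theta_i$ |
| SigD, REG, CCA | Wachter | $n_1/n$ | $pa(1-a)/n$ | $\dfrac{n_1(1+\theta_i)}{n+n_1\theta_i}$ |

With $v=V(m)$ and $\omega=1+V''/2$, set
$$t(a)=\frac{a-m}{V(a)},\qquad \delta(a)=(a-m)\sqrt{\omega/v},\qquad w_a(x)=\frac1{1-t(a)(x-a)}.$$
The normalized spikes $\delta_i=\delta(a_i)$ are, in the three rows,
$$\theta_i,\qquad \theta_i\sqrt{n_1/p},\qquad \frac{\theta_i\sqrt{n_1n_2(n-p)/p}}{n+n_1\theta_i}.$$
They equal $\delta_p(\theta_i)$ of [JO], and the phase transition is at $\delta_i=1$. Finally, define
$$\zeta(a)=\frac12\Big(\sum_j\log w_a(\lambda_j)-p\int\log w_a\,d\mu\Big),$$
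$$\ell(\theta)=\sum_i\zeta(a_i)+\frac12\sum_{i\le j}\log(1-\delta_i\delta_j),\qquad \sigma^2(\theta)=-\frac12\sum_{i,j}\log(1-\delta_i\delta_j).$$
We take $\log w_a(x)=+\infty$ if the denominator of $w_a(x)$ is nonpositive, and $\sigma=\infty$ if some $\delta_i\ge1$.

### 1.2 Previous results

Johnstone and Onatski [JO] treat $r=1$ and $p\le n_1$. They prove $\log L=\ell+o_P(1)$ uniformly on compact subcritical intervals, and deduce a Gaussian process limit and the power envelope. They leave open several spikes, contiguity with a growing number of spikes, and $p>n_1$ in SigD and REG.

Onatski, Moreira and Hallin [OMH] treat PCA at fixed rank. Other fixed-rank results cover rectangular signal-plus-noise models [BM] and Wigner models [JCL] under various priors. The critical window for rank-one SMD is studied in [JKOP]. A dense GOE mixture of one-sample covariance alternatives is studied in [HPT].

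For growing rank, the spherical integral behind SMD and PCA is analysed by Guionnet and Maïda [GM] and, for all $r=o(p)$, by Husson and Ko [HK]. The error in its logarithm is $o(pr)$. This does not resolve the subcritical log likelihood ratio, which has order $r^2$.

I know of no earlier likelihood ratio limit for SigD, REG or CCA with $r\ge2$, and no characterization of contiguity at unrestricted rank in any of the six models.

### 1.3 New results

All statements hold in all six cases.

**Theorem 1.** Fix $\varepsilon\in(0,1)$. Under $P_0$,
$$\max_{r\ge1}\ \sup_{\theta\in[0,\infty)^r:\ \max_i\delta_i\le1-\varepsilon}\ \frac p{r^3}\,\big|\log L(\theta)-\ell(\theta)\big|=O_P(1).$$

The exponent $3$ in this statement cannot be lowered. In SMD with $\Theta=uI_p$ and $0<u<1$, we have $\log L=-p^2u^2/4+O_P(p)$, while $\ell=\frac14p^2\log(1-u^2)+O_P(p)$.

**Corollary.** Under $P_0$:

1. If $r=o(p^{1/3})$, then $\log L=\ell+o_P(1)$ uniformly over $\max\delta_i\le1-\varepsilon$. For fixed $r$, $\log L$ converges weakly in the supremum norm on compact subcritical cubes. The limit is the Gaussian field with mean $-\sigma^2/2$ and covariance $-\frac12\sum_{i,j}\log(1-\delta_i\delta'_j)$, evaluated at the limiting ratios.
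2. If $r\to\infty$, $r=o(p^{1/2})$ and all $\delta_i\in[\varepsilon,1-\varepsilon]$, then
$$\frac{\log L+\sigma^2/2}{\sigma}\Rightarrow N(0,1),\qquad \log(1-\mathrm{PE})=-\frac{\sigma^2}2+z_\alpha\sigma+o(\sigma).$$
3. If $r\to\infty$, $r=o(p)$ and all $\delta_i\in[\varepsilon,1-\varepsilon]$, then $\sigma^{-2}\log L\to-\frac12$ in probability and $\log(1-\mathrm{PE})\sim-\sigma^2/2$.

**Theorem 2.** Let $\theta$ be any sequence of spike vectors, of any ranks.

**(a)** If $\limsup\sigma(\theta)<\infty$, then $P_\theta$ and $P_0$ are mutually contiguous and $\log L(\theta)=\ell(\theta)+o_P(1)$. If $\sigma(\theta)\to s<\infty$, then $\log L(\theta)$ converges to $N(-s^2/2,s^2)$ under $P_0$ and to $N(s^2/2,s^2)$ under $P_\theta$.

**(b)** If $\sigma(\theta)\to\infty$, then $\|P_\theta-P_0\|_{TV}\to1$.

Thus contiguity holds if and only if $\limsup\max_i\delta_i<1$ and $\limsup\sum_i\theta_i<\infty$. Moreover,
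$$\sup_{r,\theta}\big|\mathrm{PE}(\theta)-\Phi(\sigma(\theta)-z_\alpha)\big|\to0,$$
where the supremum includes critical and supercritical spikes.

**Theorem 3.** Fix $p,n_1,n_2$ with $n_2\ge p$. If $\theta\le\theta'$ coordinatewise, then $\Lambda\sim P_\theta$ and $\Lambda'\sim P_{\theta'}$ can be coupled so that $\lambda_j\le\lambda'_j$ for all $j$. Hence every test that is nondecreasing in each eigenvalue has power nondecreasing in each spike.

For SMD and PCA this is elementary, and for SigD the power statement is due to Anderson and Das Gupta [AD]. For REG$_0$, REG and CCA, Perlman and Olkin [PO] proved unbiasedness and conjectured the power statement. It is reported as open in [JO, Supplement §7.1].

We do not treat negative spikes, fluctuations inside the critical window, or the boundary $\gamma_2=1$, where the threshold of [JO] is infinite.

The proof of Theorem 1 uses no asymptotics of hypergeometric functions. An alternative of rank $r$ acts on $\Lambda$ only through the law of an $r\times r$ corner of the matrix. We compute the conditional density of that corner given $\Lambda$ by a recursion common to all six cases.

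## 2. The null ensembles

Fix $\varepsilon$. Positive constants $c,C$ may depend on $\varepsilon,\gamma_1,\gamma_2$, and $p$ is always large. We have
$$a+1/t(a)=m+V'(m)+\sqrt{v\omega}\,\big(\delta(a)+1/\delta(a)\big),$$
and the upper edge $b_+$ of $\mu$ is the value of the right side at $\delta=1$. In the Wachter case $\delta(1)\ge1$. So for a small fixed $\eta\in(0,1/2)$, the intervals
$$\mathcal I=\{a:-\eta\le\delta(a)\le1-\varepsilon/2\},\qquad J=[-3,\ \lim b_++\eta]$$
and a fixed bounded complex neighbourhood $\mathcal U$ of $J$ satisfy
$$c\le V(a)\le C,\qquad \operatorname{Re}\big(1/w_a(x)\big)\ge c\qquad(a\in\mathcal I,\ x\in\mathcal U).$$
The spike value $\theta_\varepsilon$ at which $\delta_i=1-\varepsilon$ is bounded.

Call a symmetric matrix $B$, or its spectrum, **$K$-regular** if its spectrum lies in $J$ and
$$\Big|\operatorname{tr}f(B)-p\int f\,d\mu\Big|\le K\sup_{\mathcal U}|f|$$
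for all bounded analytic $f$ on $\mathcal U$. Its size $d$ then satisfies $|d-p|\le K$. By interlacing, its compression to a subspace of codimension $k$ is $(K+Ck)$-regular.

We use three known facts.

* **(N1)** $\int w_a\,d\mu=1$ for $a\in\mathcal I$. This is the quadratic equation for the Stieltjes transform of $\mu$; see [JO, Supplement §4.5].
* **(N2)** $\lim_{K\to\infty}\liminf_p P_0(\Lambda\text{ is }K\text{-regular})=1$.
* **(N3)** Regard $\zeta$ as a function of $\delta\in[0,1-\varepsilon]$. Under $P_0$, its finite-dimensional distributions converge to those of a Gaussian process with mean $-\frac14\log(1-\delta^2)$ and covariance $-\frac12\log(1-\delta\delta')$.

Facts (N2) and (N3) follow from the convergence of the extreme eigenvalues and the central limit theorems of [BY, BS, Zh], which allow every $\gamma_1>0$. The forms used here are worked out in [JO, Supplement §§5.3, 6.2].

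The measures $w_a\mu$ form a kernel family with variance function $V$ in the sense of Bryc [Bry]. We need two identities for them.

**Lemma 4.** Let $\psi(a)=\int_m^a t(x)\,dx$. For $a,b\in\mathcal I$,
$$\int\log w_a\,d\mu=-\psi(a),$$
$$M(a,b):=w_b(a)\int(x-a)^2w_aw_b\,d\mu=\frac{V(a)V(b)}{v\,(1-\delta(a)\delta(b))}.$$

*Proof.* Write $t=t(a)$ and $u=t(b)$. By continuity we may assume that $a,b,m$ are distinct. The identity $t(x-a)w_a=w_a-1$ and (N1) give $\int xw_a\,d\mu=a$. Hence
$$\partial_a\int\log w_a\,d\mu=\int\big(t'(a)(x-a)-t\big)w_a\,d\mu=-t.$$
Since $w_m=1$, the first formula follows.

Because $V$ is quadratic,
$$D:=\frac{t-u}{a-b}-tu=\frac{v(1-\delta(a)\delta(b))}{V(a)V(b)}.$$
Integrating $tw_a-uw_b=(a-b)Dw_aw_b$ gives $\int w_aw_b\,d\mu=1+tu/D$. Using $t(x-a)w_a=w_a-1$ twice, we obtain
$$\int(x-a)^2w_aw_b\,d\mu=\frac1t\Big(\frac uD+a-b\Big)=\frac{1-u(a-b)}D=\frac1{w_b(a)D}.\qquad\square$$

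## 3. The density of a corner

Write $\mathfrak d$ for the Dirac delta. For a smooth map $F$ into Euclidean space, integration against $\mathfrak d(F)$ means the coarea integral over the regular points of $F^{-1}(0)$. Such integrals can be computed by imposing the constraints one group at a time.

**Lemma 5.** Let $g_j$ be independent standard normals, and let
$$\xi=\sum_j\beta_jg_j^2,\qquad Q_l=\sum_j\kappa_{lj}g_j^2\quad(2\le l\le r).$$
Suppose that $\sum\beta_j=0$, $|\beta_j|\le C_1$ and $0\le\kappa_{lj}\le C_1$. Suppose also that $\nu=\sum\beta_j^2$ and all $\mathbb EQ_l$ lie in $[p/C_1,C_1p]$. Then, for $1\le r\le cp$,
$$\mathbb E\Big[\mathfrak d(\xi)\prod_lQ_l^{-1/2}\Big]=(4\pi\nu)^{-1/2}\prod_l(\mathbb EQ_l)^{-1/2}\,e^{O(r^2/p)}.$$
The constants depend only on $C_1$.

*Proof.* Split $\xi=\xi_+-\xi_-$ according to the signs of the $\beta_j$. Each part has at least $cp$ terms. If $f_\pm$ are their densities, then $\mathbb E\mathfrak d(\xi)=\int_0^\infty f_+f_-$. This is the value at zero of the continuous density of $\xi$.

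The characteristic function $\phi$ of $\xi$ satisfies
$$e^{-\nu y^2}\le|\phi(y)|=\prod_j(1+4y^2\beta_j^2)^{-1/4}\le(1+4C_1^2y^2)^{-\nu/(4C_1^2)},$$
by concavity of the logarithm. Both bounds have integral $\sqrt{\pi/\nu}\,(1+O(1/p))$.

The phase of $\phi$ is $\frac12\sum\arctan(2y\beta_j)=O(|y|+p|y|^3)$, even if we only assume $\sum\beta_j=O(1)$. Also $\int|\phi(y)|(y^2+p^2y^6)\,dy=O(p^{-3/2})$. Fourier inversion therefore gives
$$\mathbb E\mathfrak d(\xi)=(4\pi\nu)^{-1/2}(1+O(1/p)).\tag{1}$$
This settles $r=1$. Now let $r\ge2$.

*Lower bound.* Weighting by $g_j^2$ replaces the $j$th $\chi_1^2$ variable by a $\chi_3^2$ variable. Applying (1) to the resulting form gives
$$\mathbb E[\mathfrak d(\xi)g_j^2]=\mathbb E\mathfrak d(\xi)\,(1+O(1/p)).$$
Hence $\mathbb E[Q_l\mid\xi=0]=\mathbb EQ_l\,(1+O(1/p))$. Apply Jensen's inequality to the convex function $\prod x_l^{-1/2}$.

*Upper bound.* Put $s=(r-1)/2$. By Hölder's inequality it suffices to bound $\mathbb E[\mathfrak d(\xi)Q^{-s}]$ for each $Q=Q_l$.

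Weighting by $e^{-uQ}$ replaces $\beta_j$ by $\beta_j/(1+2u\kappa_{lj})$. The new characteristic function has modulus at most $|\phi(y/(1+2C_1u))|$. Also $\mathbb Ee^{-uQ}\le(1+2C_1u)^{-\mathbb EQ/(2C_1)}$. With $N=\mathbb EQ/(2C_1)-1$, we obtain
$$\mathbb E[\mathfrak d(\xi)e^{-uQ}]\le(1+2C_1u)^{-N}\,\frac1{2\pi}\int|\phi|.$$
Integrate against $u^{s-1}du/\Gamma(s)$. The first factor becomes
$$(2C_1)^{-s}\,\frac{\Gamma(N-s)}{\Gamma(N)}=(\mathbb EQ)^{-s}e^{O(r^2/p)}.\qquad\square$$

For a symmetric $d\times d$ matrix $B$, define
$$q_r(A\mid B)=\int\mathfrak d(U^\top BU-A)\,dU.$$
Here $dU$ is the uniform probability on orthonormal $r$-frames, and symmetric matrices have coordinates $A_{ij}$, $i\le j$. This function is invariant under orthogonal conjugation of $A$. If $r<d$ and it is positive somewhere, then the analytic map $U\mapsto U^\top BU$ is regular almost everywhere, so $q_r(\cdot\mid B)$ is the density of $U^\top BU$.

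Let $q_r(A)$ be the null density of an $r\times r$ corner. In the three rows of the table it is the density of $\mathrm{GOE}_r/\sqrt p$, of $W_r(n_1,I)/n_1$, and of the matrix $\mathrm{Beta}_r(n_1/2,n_2/2)$ law.

For $A$ with spectrum in $\mathcal I$, put $D=\delta(A)$ and
$$\ell_0(A)=-\frac14\sum_{k\ge1}\frac{(\operatorname{tr}D^k)^2+\operatorname{tr}D^{2k}}k,\qquad \ell_B(A)=\operatorname{tr}\zeta_B(A)+\ell_0(A).\tag{2}$$
Here $\zeta_B$ is $\zeta$ computed from the eigenvalues of $B$. Expanding the logarithm shows that $\ell(\theta)=\ell_\Lambda(\operatorname{diag}(a_i))$.

**Proposition 6.** Let $K\ge1$ and $r+K\le cp$. If $B$ is $K$-regular and $A$ has spectrum in $\mathcal I$, then
$$\log\frac{q_r(A\mid B)}{q_r(A)}=\ell_B(A)+O\big(r(r+K)^2/p\big).$$

*Proof.* We may take $A=\operatorname{diag}(a_1,\dots,a_r)$, with arbitrary $a_i\in\mathcal I$. Write $w_i=w_{a_i}$ and $N_r=(p/4\pi)^{r/2}(p/2\pi)^{r(r-1)/4}$.

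**Step 1: the denominator.** Each of the three null densities is proportional to $\prod_iV(a_i)^{-(r+1)/2}e^{-p\psi(a_i)/2}$. Stirling's formula gives
$$\Gamma_r(x)=\pi^{r(r-1)/4}(2\pi)^{r/2}x^{rx-r(r+1)/4}e^{-rx+O(r^3/x)}\qquad(r\le x).$$
Substituting this in the Wishart and Beta normalizing constants yields $q_r(mI)=N_rv^{-r(r+1)/4}e^{O(r^3/p)}$. For the GOE this holds with no error. Thus
$$q_r(A)=N_r\,v^{r(r+1)/4}\prod_iV(a_i)^{-(r+1)/2}e^{-p\psi(a_i)/2}\;e^{O(r^3/p)}.$$
By Lemma 4, it remains to prove
$$q_r(A\mid B)=N_r\prod_i\det w_i(B)^{1/2}\prod_{i\le l}M(a_i,a_l)^{-1/2}\;e^{O(r(r+K)^2/p)}.\tag{3}$$

**Step 2: a recursion.** Put $a=a_1$. Let $u$ be the first column of $U$, and impose $u^\top Bu=a$. This constraint is regular when $y=(B-a)u$ is nonzero, and it gives $y\perp u$.

Given $u$, the vector $(u_l^\top Bu)_{l\ge2}$ is distributed as $|y|$ times $r-1$ coordinates of a uniform point on $S^{d-2}$. Its density at zero is $\varkappa|y|^{-(r-1)}$, where
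$$\varkappa=\frac{\Gamma((d-1)/2)}{\pi^{(r-1)/2}\Gamma((d-r)/2)}=(p/2\pi)^{(r-1)/2}e^{O(r(r+K)/p)}.$$
Given that this vector vanishes, $(u_2,\dots,u_r)$ is a uniform frame in $\{u,y\}^\perp$. Let $B_u$ be the compression of $B$ to that subspace, and let $A'=\operatorname{diag}(a_2,\dots,a_r)$. With $q_0=1$, we obtain
$$q_r(A\mid B)=\varkappa\int\mathfrak d(u^\top Bu-a)\,|y|^{-(r-1)}\,q_{r-1}(A'\mid B_u)\,du.\tag{4}$$

Fix $l\ge2$ and write $W=w_l(B)$. Since $1/w_l$ is affine, $w_l(B_u)^{-1}$ is the compression of $W^{-1}$. Jacobi's complementary minor identity gives
$$\det w_l(B_u)=\frac{|y|^2\det W}{(u^\top Wu)(y^\top Wy)-(u^\top Wy)^2}.$$
Also $Wu=w_l(a)\big(u+t(a_l)Wy\big)$. Taking inner products with $u$ and $y$ shows that the denominator equals $w_l(a)\,y^\top Wy$. Therefore
$$\det w_l(B_u)=\frac{|y|^2\det w_l(B)}{Q_l(u)},\qquad Q_l(u)=w_l(a)\,u^\top(B-a)^2w_l(B)u.\tag{5}$$

The matrix $B_u$ is $(K+C)$-regular for every $u$. Insert (3) for $q_{r-1}(A'\mid B_u)$ into (4), and use (5). The powers of $|y|$ cancel. We are left with
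$$\mathcal J=\int\mathfrak d\big(u^\top(B-a)u\big)\prod_{l\ge2}Q_l(u)^{-1/2}\,du.$$
We claim that
$$\mathcal J=(p/4\pi)^{1/2}\det w_1(B)^{1/2}\prod_{l\ge1}M(a,a_l)^{-1/2}\,e^{O((r+K)^2/p)}.\tag{6}$$
Given (6), iterating the recursion $r$ times proves (3). Indeed, the regularity constant stays below $K+Cr$, so each step contributes an error $O((r+K)^2/p)$.

**Step 3: proof of (6).** We use a Gaussian tilt, as in [GM]. Let $\lambda_j$ denote the eigenvalues of $B$, and put
$$F(s)=-\sum_j\log\big(1-s(\lambda_j-a)\big).$$
Regularity and $\int(x-a)w_a\,d\mu=0$ give $F'(t(a))=O(K)$. Since $\mu$ has variance $M(m,m)=v$, we also have $F''\asymp p$ in a neighbourhood of $t(a)$ of fixed size. Hence $F'(\hat t)=0$ at some $\hat t=t(a)+O(K/p)$, and
$$F(\hat t)=\log\det w_1(B)+O(K^2/p).$$

Let $\hat w(\lambda)=1/(1-\hat t(\lambda-a))$ and $x\sim N(0,\hat w(B))$. On the cone $x^\top(B-a)x=0$, the density of $x$ is $e^{-F(\hat t)/2}$ times the standard Gaussian density. Polar coordinates give
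$$\mathbb E\Big[\mathfrak d\big(x^\top(B-a)x\big)\prod_{l\ge2}Q_l(x)^{-1/2}\Big]=e^{-F(\hat t)/2}\;\mathbb E\big[(\chi_d^2)^{-(r+1)/2}\big]\;\mathcal J.$$
The chi-square moment is $p^{-(r+1)/2}e^{O(r(r+K)/p)}$.

Lemma 5 applies to the left side with
$$\beta_j=(\lambda_j-a)\hat w(\lambda_j),\qquad \kappa_{lj}=w_l(a)(\lambda_j-a)^2w_l(\lambda_j)\hat w(\lambda_j).$$
Here $\sum\beta_j=F'(\hat t)=0$. Regularity gives $\nu=pM(a,a)+O(K)$ and $\mathbb EQ_l=pM(a,a_l)+O(K)$. This proves (6). $\square$

## 4. Proof of Theorem 1

Fix $K$, and let $\mathcal G$ be the event that $\Lambda$ is $K$-regular. By (N2), it suffices to prove the theorem on $\mathcal G$. Constants may now depend on $K$. Let $\theta\in[0,\theta_\varepsilon]^r$. Until the end of Step 5, assume $r\le cp$ with $c$ small.

### Step 1: reduction to the corner

Represent $\Lambda$ as the spectrum of a symmetric matrix $B$. In the first three cases use the matrix in the table. In the last three use $B=Q^\top\Pi Q$. Here $Q$ is the Gram–Schmidt orthonormalization of the columns of $\binom XY$, and $\Pi$ projects onto the first $n_1$ coordinates.

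Let $A$ be the upper left $r\times r$ corner of $B$. It is a function of the data for the first $r$ variables. These data are $A$ itself in SMD, and the first $r$ columns of the data otherwise. The remaining data are independent of them and have their null law.

Given the data for the first $r$ variables, the law of $\Lambda$ depends only on the spectrum of $A$, through a kernel that does not involve $\theta$. This follows from invariance. In SMD, conjugate by $O(r)$. In PCA and REG$_0$, multiply on the left by $O(n_1)$ and rotate the first $r$ columns. In the other cases, multiply on the left by $O(n_1)\times O(n_2)$ and change basis in the span of the first $r$ columns.

Under $P_0$, the law of $B$ is orthogonally invariant and $A$ has density $q_r$. Bayes' formula gives, for almost every $A$,
$$P(d\Lambda\mid A)=\frac{q_r(A\mid\Lambda)}{q_r(A)}\,P_0(d\Lambda)\quad\text{on regular spectra}.\tag{7}$$
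Under $\theta$, the law of $A$ is absolutely continuous, so (7) applies there too. It also holds in the model with some variables deleted and the normalizations unchanged, with the same function $q_r(A)$.

### Step 2: fluctuations of the corner

Let $Z_1,Y_1$ be the first $r$ columns of $Z,Y$, and let $Z_{11}$ be the top $r\times r$ block of $Z_1$. Put
$$S_1=\frac{Z_{11}}{\sqrt{n_1}},\quad S_2=\frac{Z_1^\top Z_1}{n_1}-I,\quad S_3=\frac{Y_1^\top Y_1}{n_2}-I,\quad S_4=T-I.$$
Let $S$ list those $S_i$ that occur in the formulas below for the model at hand. Then $\mathbb ES=0$ and $\mathbb E\|S\|_F^2\le Cr^2/p$.

The corner of $E$ is $E_1=n_2(I+S_3)$. The corner $H_1$ of $H$ is given by
$$\frac{H_1}{n_1}=\begin{cases}(I+\Theta)^{1/2}(I+S_2)(I+\Theta)^{1/2}&\text{in PCA and SigD},\\ I+S_2+S_1^\top\Psi+\Psi^\top S_1+\Psi^\top\Psi&\text{in REG}_0,\text{ REG and CCA}.\end{cases}$$
Here $\Psi=\Theta^{1/2}$, except in CCA, where $\Psi=(I+S_4)^{1/2}\Theta^{1/2}$. So $A$ has the same spectrum as $\mathsf A(S)$, defined in the three rows of the second table as
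$$\Theta+(S_1+S_1^\top)/\sqrt2,\qquad H_1/n_1,\qquad (H_1+E_1)^{-1/2}H_1(H_1+E_1)^{-1/2}.$$
In each case $\mathsf A(0)=\operatorname{diag}(a_i)$.

Choose a small fixed $\eta_1>0$, and let $\mathcal C$ be the convex set where every $\|S_i\|_{\rm op}\le\eta_1$, with $S_2,S_3,S_4$ symmetric. On $\mathcal C$, the spectrum of $\mathsf A(S)$ lies in $\mathcal I$. The derivatives in a direction $\Xi$ satisfy
$$\|d\mathsf A[\Xi]\|_F\le C\|\Xi\|_F,\qquad \|d^2\mathsf A[\Xi,\Xi]\|_*\le C\|\Xi\|_F^2,$$
where $\|\cdot\|_*$ is the nuclear norm. These dimension-free bounds follow from the product rule and the formula $W^{-1/2}=\pi^{-1}\int_0^\infty(W+x)^{-1}x^{-1/2}dx$.

Freeze $\Lambda\in\mathcal G$. Then $\zeta,\zeta',\zeta''$ are bounded on $\mathcal I$. The Hessian of $\operatorname{tr}\zeta(A)$ is bounded by $\sup|\zeta''|$. Differentiating the series (2) therefore gives
$$\|\nabla\ell_\Lambda\|_{\rm op}\le Cr,\qquad |d^2\ell_\Lambda[\Xi,\Xi]|\le Cr\|\Xi\|_F^2.$$
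Consequently $h(S)=\ell_\Lambda(\mathsf A(S))-\ell(\theta)$ satisfies, on $\mathcal C$,
$$h(0)=0,\quad |h|\le Cr^2,\quad \|\nabla h\|_F\le Cr^{3/2},\quad |d^2h[\Xi,\Xi]|\le Cr\|\Xi\|_F^2.\tag{8}$$
The same bounds hold for $h_0(S)=\ell_0(\mathsf A(S))-\ell_0(\mathsf A(0))$.

Let $\bar S\in\mathcal C$ be obtained by truncating the singular values of each $S_i$ at $\eta_1$. Let $j$ be the total number of singular values changed. We claim that
$$\mathbb P(j\ge k)\le e^{-c_1pk}\qquad(k\ge1),\tag{9}$$
where $c_1$ does not change when $c$ is decreased. The set where all $\|S_i\|_{\rm op}\le\eta_1/2$ has probability at least $1/2$, by the standard bounds on extreme singular values of Gaussian matrices. If $j\ge k$, reaching this set requires moving at least $k/4$ singular values of one of $Z_{11},Z_1,Y_1,G$ by a fixed multiple of $\sqrt p$. By Mirsky's inequality, the distance to the set is at least a fixed multiple of $\sqrt{pk}$. Gaussian isoperimetry gives (9).

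The map from the Gaussian entries to $\bar S$ is $Cp^{-1/2}$-Lipschitz in Frobenius norm. For $\bar S_1$ this holds because truncation is a projection onto a convex set. For the others it holds because $W\mapsto(W^\top W)^{1/2}$ and Lipschitz functions of symmetric matrices are Frobenius-Lipschitz [Bh, Ch. VII]. Thus $h(\bar S)$ is $C(r^3/p)^{1/2}$-Lipschitz.

Also $\|\mathbb E\bar S\|_F=\|\mathbb E(\bar S-S)\|_F$ is exponentially small in $p$, by (9) and Cauchy–Schwarz. Taylor's formula and (8) give $\mathbb Eh(\bar S)=O(r^3/p)$. Gaussian concentration, applied to $h$ and likewise to $h_0$, yields
$$\mathbb Ee^{h(\bar S)}\le e^{Cr^3/p},\qquad \mathbb Ee^{2h_0(\bar S)}\le e^{Cr^3/p}.\tag{10}$$
Jensen's inequality conditional on $j=0$, together with (8) and (9), gives the matching lower bound in
$$\mathbb E\big[e^{h(\bar S)};\,j=0\big]=e^{O(r^3/p)}.$$

Let $R_\theta$ be the density with respect to $P_0$ of the measure $\mathbb P_\theta(\Lambda\in\cdot\,,\ j\ge1)$. By (7) and Proposition 6, almost surely on $\mathcal G$,
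$$L(\theta)=e^{\ell(\theta)+O(r^3/p)}+R_\theta.\tag{11}$$

### Step 3: atypical corners

The first term of (11) can be as small as $e^{-Cr^2}$, so the bound $\mathbb E_0R_\theta\le e^{-c_1p}$ is not enough when $r\gg\sqrt p$. We show that
$$\mathbb P_\theta(\mathcal G\mid S)\le\exp\big\{\ell_0(\mathsf A(\bar S))+Cr(1+j)+Cr^3/p\big\}.\tag{12}$$

Replacing $S$ by $\bar S$ changes $H_1$ and $E_1$, or $\mathsf A$ in SMD, by matrices of rank at most $Cj$. Hence the eigenvalue counting functions of $A$ and $\mathsf A(\bar S)$ differ by at most $Cj$. In the last three cases, this is seen by counting the positive eigenvalues of $H_1-x(H_1+E_1)$.

In particular, $A$ has $j'\le\min(r,Cj)$ eigenvalues outside $\mathcal I$. Let $A_{\rm in}$ be the diagonal matrix of its other eigenvalues. Integration by parts gives
$$\big|\operatorname{tr}\delta(A_{\rm in})^k-\operatorname{tr}\delta(\mathsf A(\bar S))^k\big|\le Cj(1-\varepsilon/2)^k.$$
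By (2), $\ell_0(A_{\rm in})\le\ell_0(\mathsf A(\bar S))+Crj$.

By Step 1 we may suppose that $A$ is diagonal, with the $j'$ exceptional entries first. In the last three cases we may also suppose that the first $r$ columns are orthonormal. Delete the first $j'$ variables. The resulting spectrum $\Lambda'$ has the conditional null law in dimension $p-j'$ given the corner $A_{\rm in}$.

Since $\Lambda'$ is the spectrum of a compression of $B$, it is $(K+Cj')$-regular on $\mathcal G$. By (7) and Proposition 6, its conditional density on such spectra, relative to the null law, is at most
$$\exp\{\ell_0(A_{\rm in})+Cr(1+j')+Cr^3/p\}.$$
This is trivially true if $j'=r$. Integrating proves (12).

Decrease $c$ so that $2Cr\le c_1p/2$, with $C$ as in (12). Then (9) gives $\mathbb E[e^{2Crj};j\ge1]\le2e^{-c_1p/2}$. On $\mathcal G$ we have $\ell(\theta)\ge\ell_0(\mathsf A(0))-Cr$. So (10), (12) and Cauchy–Schwarz give
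$$\mathbb E_0\big[R_\theta e^{-\ell(\theta)};\mathcal G\big]\le\exp\{C_2(r+r^3/p)-c_1p/4\}.\tag{13}$$

### Step 4: a grid of spike vectors

Consider the vectors whose coordinates lie in $\theta_\varepsilon\{0,p^{-3},2p^{-3},\dots,1\}$. By (13) and Markov's inequality, the probability that $\mathcal G$ occurs and
$$R_\theta e^{-\ell(\theta)}>\exp\{(C_2+1)r^3/p-c_1p/8\}$$
for some grid vector of some length $r\le cp$ is at most
$$\sum_{r\le cp}(p^3+1)^r\exp\{C_2r-r^3/p-c_1p/8\}.$$
This tends to zero because $p+r^3/p\ge rp^{1/3}$. Outside this event, (11) gives $|\log L-\ell|\le Cr^3/p$ on $\mathcal G$ at all grid vectors.

### Step 5: all spike vectors and all ranks

We take $L(\theta)$ to be the null conditional expectation, given $\Lambda$, of a likelihood ratio for the full data. The latter can be taken to be the product over $i$ of
$$\begin{array}{ll}
\exp(p\theta_iB_{ii}/2-p\theta_i^2/4)&\text{in SMD},\\[2pt]
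(1+\theta_i)^{-n_1/2}\exp\big(\theta_iH_{ii}/(2+2\theta_i)\big)&\text{in PCA and SigD},\\[2pt]
e^{-n_1\theta_i/2}\cosh(\sqrt{n_1\theta_i}\,X_{ii})&\text{in REG}_0\text{ and REG},\\[2pt]
(1+n_1\theta_i/n)^{-n/2}\cosh(\rho_i\,x_i^\top y_i)&\text{in CCA}.
\end{array}$$
In the last two lines we have randomized the signs of the means or correlations. In CCA, $x_i,y_i\in\mathbb R^n$ are the samples of the $i$th canonical pair, rescaled so that their precision matrix has unit diagonal. Neither operation changes $P_\theta$.

In SMD we have $B_{ii}\ge-3$ on $\mathcal G$. It follows that, in every case, $\log L(\theta)+Cp\sum\theta_i$ is nondecreasing in each $\theta_i\in[0,\theta_\varepsilon]$ on $\mathcal G$. This holds for every rank.

For $r\le cp$, place $\theta$ between its lower and upper grid neighbours. Since $|\partial\ell/\partial\theta_i|\le Cr$, the bound of Step 4 extends to $\theta$ with an additional error $O(r/p^2)$.

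For $r>cp$, let $\theta^{\max}$ have maximal length and all entries equal to $\theta_\varepsilon$. On $\mathcal G$,
$$-Cp^2\le\log L(\theta)\le\log L(\theta^{\max})+Cp^2,\qquad|\ell(\theta)|\le Cp^2.$$
Since $\mathbb E_0L(\theta^{\max})=1$ and $r^3/p\ge c^3p^2$, the theorem holds in this range too. $\square$

### Proof of the Corollary

Regard $\zeta$ as a function of $\delta$. It vanishes at $\delta=0$, and its first two derivatives are uniformly $O_P(1)$ by (N2). By (N3), $\zeta/\delta$ therefore converges weakly in $C[0,1-\varepsilon]$.

Now
$$\sigma^2=\sum_{k\ge1}\frac1{2k}\Big(\sum_i\delta_i^k\Big)^2\ge\frac12\Big(\sum_i\delta_i\Big)^2.$$
In a Skorokhod coupling, replacing $\zeta$ by its Gaussian limit thus changes $\ell(\theta)$ by $o_P(1)\,\sigma(\theta)$, uniformly in $\theta$. Hence, for every sequence $\theta\ne0$ of any ranks with $\max\delta_i\le1-\varepsilon$,
$$\big(\ell(\theta)+\sigma^2/2\big)/\sigma\Rightarrow N(0,1).\tag{14}$$
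Theorem 1 now gives all the statements about $\log L$, since $\sigma\asymp r$ in parts 2 and 3.

Let $b$ be the critical value for $\log L$ in the Neyman–Pearson test. For every $u>0$,
$$e^{b-u}\big(1-\alpha-P_0(\log L<b-u)\big)\le1-\mathrm{PE}\le e^b.$$
Take $u$ to be an arbitrarily small fixed multiple of $\sigma$ in part 2, and of $\sigma^2$ in part 3. $\square$

## 5. Proof of Theorem 3

In SMD, use the same $Z$ for both spike vectors. Do the same in PCA, where the nonzero eigenvalues of $H$ are those of $Z(I+\Theta)Z^\top$.

**REG$_0$.** We adapt the comparison principle for Dyson Brownian motion [AGZ, §4.3]. Transposing if necessary, assume $n_1\ge p$. Stochastic order is preserved under weak limits, so we may assume that each spike vector has $p$ distinct positive entries, in decreasing order.

The matrix $X$ is the value at time $1$ of a matrix Brownian motion $X_s$ started at $\mathbb EX$. By Bru's theorem [Bru], the eigenvalues $x_1>\dots>x_p$ of $X_s^\top X_s$ never collide, and they solve
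$$dx_i=2\sqrt{x_i}\,dW_i+b_i(x)\,ds,\qquad b_i(x)=n_1+\sum_{j\ne i}\frac{x_i+x_j}{x_i-x_j},\qquad x_i(0)=n_1\theta_i,$$
with independent Brownian motions $W_i$. For $j\ne i$,
$$\partial b_i/\partial x_j=2x_i/(x_i-x_j)^2\ge0.\tag{15}$$

By the Yamada–Watanabe construction, the solutions $x,x'$ for $\theta,\theta'$ can be realized with the same $W$. Let $\tau_N$ be the first time either leaves the convex set
$$\{x_p\ge0,\ \ x_1\le N,\ \ x_i-x_{i+1}\ge1/N\text{ for all }i<p\}.$$
Put $\Delta_i=x_i-x_i'$. Since $d\langle\Delta_i\rangle\le4|\Delta_i|\,ds$, the local time of $\Delta_i$ at zero vanishes [RY, Ch. IX, §3]. Before $\tau_N$, (15) and the mean value theorem give
$$\mathbf 1_{\{\Delta_i>0\}}\big(b_i(x)-b_i(x')\big)\le C_N\sum_j\Delta_j^+.$$
Tanaka's formula and Gronwall's lemma give $\mathbb E\sum_i\Delta_i^+(s\wedge\tau_N)=0$. Letting $N\to\infty$ shows that $x(1)\le x'(1)$.

**SigD and REG.** The matrix $E$ is orthogonally invariant and independent of $H$. So we may replace $H$ by the diagonal matrix of its ordered eigenvalues. The PCA and REG$_0$ cases give a coupling with $H\preceq H'$. The eigenvalues $f_j$ of $E^{-1/2}HE^{-1/2}$ are then ordered, and so are $\lambda_j=f_j/(1+f_j)$.

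**CCA.** Given $T$, this is REG with spikes equal to the eigenvalues of $T^{1/2}\Theta T^{1/2}$. These are nondecreasing in $\theta$. $\square$

## 6. Proof of Theorem 2

When $\sigma$ is bounded, the rank can still be as large as $p$, because there may be many small spikes. The next lemma shows that only their sum matters. Put $k=\lfloor p^{1/4}\rfloor$.

**Lemma 7.** Let $\theta=(\theta^0,e)$ and $\theta^*=(\theta^0,e^*)$, where $\theta^0$ has length $k$. Suppose that $\sum e_i=\sum e_i^*=s=O(1)$ and $\|e\|_\infty+\|e^*\|_\infty\to0$. Then $\|P_\theta-P_{\theta^*}\|_{TV}\to0$ in the five cases other than CCA.

*Proof.* Put $d=p-k$ and $\tilde d=n_1-k$. Apply a Haar rotation to the last $d$ variables. In REG$_0$ and REG, also rotate the last $\tilde d$ rows of $X$ independently. The law of $\Lambda$ is unchanged.

The small spikes affect only one block of the data, and this block is independent of the rest. It is the lower right $d\times d$ block in SMD, the last $d$ columns of $X$ in PCA and SigD, and the lower right $\tilde d\times d$ block of $X$ in REG$_0$ and REG.

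Let $L_e$ be the likelihood ratio of this block against pure noise. It suffices to show that, for all $f,g\in\{e,e^*\}$,
$$\mathbb E_0L_fL_g=\exp\big(n_1s^2/(2p)\big)+o(1),\tag{16}$$
because then $\mathbb E_0(L_e-L_{e^*})^2\to0$.

Let $U\in O(d)$ and $\tilde U\in O(\tilde d)$ be independent Haar matrices, and put $\tau=d\sum_{i,j}f_ig_jU_{ij}^2$. Gaussian integration shows that $\mathbb E_0L_fL_g$ equals, for the three types of block,
$$\mathbb Ee^{p\tau/(2d)},\qquad \mathbb E\det\big(I-\operatorname{diag}(f)\,U\operatorname{diag}(g)\,U^\top\big)^{-n_1/2},\qquad \mathbb E\exp\Big(n_1\sum_{i,j}\sqrt{f_ig_j}\,U_{ij}\tilde U_{ij}\Big).$$

We have $\mathbb E\tau=s^2$. Schur orthogonality on the traceless symmetric matrices gives
$$\operatorname{Var}\tau\le\frac{2d^2\,\|f\|_2^2\|g\|_2^2}{(d-1)(d+2)}\to0.$$

For uniform integrability we use a Gaussian comparison (cf. [Tr]). Realize $U$ as the polar factor of a $d\times d$ standard Gaussian matrix $W$. Then $\mathbb E[W\mid U]=\kappa U$, where $\kappa=\mathbb E\|W\|_*/d$. Since $\mathbb E\operatorname{tr}W^\top W=d^2$ and $\mathbb E\operatorname{tr}(W^\top W)^2\le3d^3$, Hölder's inequality gives $\kappa^2\ge d/3$. By Jensen's inequality, $\mathbb EF(U)\le\mathbb EF(W/\kappa)$ for convex $F$. Hence, for each fixed $u>0$,
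$$\mathbb Ee^{u\tau}\le\prod_{i,j}(1-6uf_ig_j)^{-1/2}=O(1).$$
This proves (16) for the first expression.

In the second expression, the eigenvalues of $\operatorname{diag}(f)U\operatorname{diag}(g)U^\top$ are nonnegative and uniformly $o(1)$. The integrand is therefore $\exp\{(1+o(1))n_1\tau/(2d)\}$, and (16) follows again.

In the third expression, call the exponent $\xi$. Given $U$, it is a linear function of $\tilde U$ with variance $n_1^2\tau/(d\tilde d)=n_1s^2/p+o_P(1)$. A linear function of a Haar matrix in $O(\tilde d)$ is within $2\sqrt3/(\tilde d-1)$, in total variation, of the centred normal law with the same variance [Me]. The Gaussian comparison applied to $\tilde U$ gives $\mathbb Ee^{2\xi}\le\mathbb Ee^{C\tau}=O(1)$. This proves (16) in the last case. $\square$

**Proof of (a).** From the definition of $\sigma$, the condition $\limsup\sigma<\infty$ is equivalent to $\limsup\max\delta_i<1$ together with $\sum\theta_i=O(1)$.

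We first record a continuity property. Suppose that
$$\|\theta-\theta^*\|_2+\Big|\sum_i(\theta_i-\theta_i^*)\Big|\to0.\tag{17}$$
For any $C^2$ function $F$,
$$\Big|\sum_i\big(F(\theta_i)-F(\theta_i^*)\big)\Big|\le|F'(0)|\,\Big|\sum_i(\theta_i-\theta_i^*)\Big|+\|F''\|_\infty\|\theta+\theta^*\|_2\|\theta-\theta^*\|_2.$$
Apply this to $\zeta$ and to the powers of $\delta$, viewed as functions of the spike. The $C^2$ norms of these powers decay geometrically. By (2) and (N2), condition (17) implies $\ell(\theta)-\ell(\theta^*)=o_P(1)$.

Consider first the five cases other than CCA. Arrange $\theta$ in decreasing order, and put $s=\sum_{i>k}\theta_i$. Let $\theta^*$ consist of $\theta_1,\dots,\theta_k$ followed by $k$ copies of $s/k$. Since $\theta_{k+1}=O(1/k)$, both Lemma 7 and (17) apply. Since $k^3/p\to0$, Theorem 1 gives $\log L(\theta^*)=\ell(\theta^*)+o_P(1)$. Thus, under $P_0$,
$$\mathbb E_0|L(\theta)-L(\theta^*)|\to0,\qquad \log L(\theta^*)=\ell(\theta)+o_P(1).$$
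By (14), $\ell(\theta)$ is tight. Hence $\log L(\theta)=\ell(\theta)+o_P(1)$. Mutual contiguity and the two normal limits follow from (14) and Le Cam's first and third lemmas.

In CCA, $P_\theta=\mathbb E\,P^{\rm REG}_{\tilde\theta}$, where $\tilde\theta$ is the spectrum of $\Theta^{1/2}T\Theta^{1/2}$. We have
$$\mathbb E\|\Theta^{1/2}(T-I)\Theta^{1/2}\|_F^2\le\frac2n\Big(\sum\theta_i\Big)^2,\qquad \mathbb E\Big(\sum_i(\tilde\theta_i-\theta_i)\Big)^2=\frac2n\sum\theta_i^2.$$
By the Hoffman–Wielandt inequality, $\tilde\theta$ satisfies (17) in probability.

For every deterministic sequence $\theta^*$ satisfying (17), the REG case gives $L^{\rm REG}(\theta^*)-L^{\rm REG}(\theta)\to0$ in probability. Contiguity makes both sequences uniformly integrable, so the convergence holds in $L^1(P_0)$. As this holds for every such sequence, we may average over $\tilde\theta$. We obtain $\|P^{\rm CCA}_\theta-P^{\rm REG}_\theta\|_{TV}\to0$. The two cases have the same $P_0$ and the same $\ell$, so (a) holds for CCA.

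**Proof of (b).** Fix $s>0$. The function $u\mapsto\sigma(u\theta)$ is continuous from $[0,1]$ to $[0,\infty]$. For large $p$ we can therefore choose $u$ with $\sigma(u\theta)=s$.

By (a), the event $\{\ell(u\theta)>0\}$ has limiting probability $\Phi(-s/2)$ under $P_0$ and $\Phi(s/2)$ under $P_{u\theta}$. This event is increasing in every $\lambda_j$, because $t(a)\ge0$ for $a\ge m$. By Theorem 3, its probability under $P_\theta$ is at least its probability under $P_{u\theta}$. Hence
$$\liminf\|P_\theta-P_0\|_{TV}\ge2\Phi(s/2)-1.$$
Let $s\to\infty$.

**The power envelope.** Every sequence of spike vectors has a subsequence along which $\sigma\to s\in[0,\infty]$. Along it, (a) or (b) and the Neyman–Pearson lemma give $\mathrm{PE}(\theta)\to\Phi(s-z_\alpha)$. This is the asserted uniform convergence. $\square$

## References

- [AD] T. W. Anderson and S. Das Gupta, A monotonicity property of the power functions of some tests of the equality of two covariance matrices, *Ann. Math. Statist.* 35 (1964).
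- [AGZ] G. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge, 2010.
- [Bh] R. Bhatia, *Matrix Analysis*, Springer, 1997.
- [BM] D. Banerjee and Z. Ma, Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models, arXiv:1804.00567.
- [Bru] M.-F. Bru, Diffusions of perturbed principal component analysis, *J. Multivariate Anal.* 29 (1989).
- [Bry] W. Bryc, Free exponential families as kernel families, *Demonstratio Math.* 42 (2009).
- [BS] Z. Bai and J. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, *Ann. Probab.* 32 (2004).
- [BY] Z. Bai and J. Yao, On the convergence of the spectral empirical process of Wigner matrices, *Bernoulli* 11 (2005).
- [GM] A. Guionnet and M. Maïda, A Fourier view on the R-transform and related asymptotics of spherical integrals, *J. Funct. Anal.* 222 (2005).
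- [HK] J. Husson and J. Ko, Spherical integrals of sublinear rank, arXiv:2208.03642.
- [HPT] P. R. Hansen, W. Ploberger and C. Tong, Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives, arXiv:2609.27200.
- [JCL] J. H. Jung, H. W. Chung and J. O. Lee, Weak detection in the spiked Wigner model with general rank, arXiv:2001.05676.
- [JKOP] I. Johnstone, Y. Klochkov, A. Onatski and D. Pavlyshyn, Spin glass to paramagnetic transition and triple point in spherical SK model, arXiv:2104.07629.
- [JO] I. Johnstone and A. Onatski, Testing in high-dimensional spiked models, *Ann. Statist.* 48 (2020); with supplement, arXiv:1509.07269.
- [Me] E. Meckes, Linear functions on the classical matrix groups, *Trans. Amer. Math. Soc.* 360 (2008).
- [OMH] A. Onatski, M. Moreira and M. Hallin, Signal detection in high dimension: the multispiked case, *Ann. Statist.* 42 (2014).
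- [PO] M. Perlman and I. Olkin, Unbiasedness of invariant tests for MANOVA and other multivariate problems, *Ann. Statist.* 8 (1980).
- [RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
- [Tr] J. Tropp, A comparison principle for functions of a uniformly random subspace, *Probab. Theory Related Fields* 153 (2012).
- [Zh] S. Zheng, Central limit theorems for linear spectral statistics of large dimensional F-matrices, *Ann. Inst. H. Poincaré Probab. Statist.* 48 (2012).
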